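\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\PD}{\mathrm{PD}}

\title{On the utility domains admitting explicit social welfare orders that satisfy consequentialist equity axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
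\begin{abstract}
We characterize the domains $Y\subseteq\R$ for which $Y^{\N}$ carries an explicit social welfare order satisfying Strong Equity or the Pigou--Dalton transfer principle.
For Strong Equity, the condition is that $Y$ contain no copy of the integers.
For the Pigou--Dalton principle with Monotonicity or Strong Pareto, it is that $Y$ carry no self-covering set of transfers.
For the Pigou--Dalton principle alone, we give a combinatorial criterion on countable domains and a parametrized criterion on all analytic domains, and show that the parameter cannot be removed.
When a criterion fails, every order satisfying the axioms yields a non-Ramsey collection and a non-measurable set without the Baire property.
We also compute the least length of a lexicographic representation.
Under Monotonicity, the Axiom of Choice cannot shorten it.

\begin{flushleft}
\emph{Journal of Economic Literature} Classification Numbers: \texttt{D60, D70, D90.}
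\end{flushleft}
\emph{Keywords and Phrases}: \texttt{Construction, Lexicographic order, Non-Ramsey Set, Pigou-Dalton transfer principle, Representation, Strong Equity.}
\end{abstract}

\newpage
\section{Introduction}

A planner concerned with \emph{intergenerational equity} has to compare infinite utility streams, that is, elements of $X=Y^{\N}$, where $Y\subseteq\R$ is the set of attainable utility levels.
A social welfare order (SWO) is a complete and transitive ranking of $X$.
Two standard requirements concern redistribution between a poor generation and a rich one.
Strong Equity (SE) approves every change that raises the poor generation, lowers the rich one and preserves their ranks.
The Pigou--Dalton transfer principle (PD) approves such a change when the gain equals the loss.

With the Axiom of Choice (AC), equity requirements of this kind can be reconciled with efficiency; see \citet{bossert2007}.
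An order obtained in this way need not admit any description.
For anonymous Paretian orders this difficulty was conjectured by \citet{fleurbaey2003} and established by \citet{zame2007} and \citet{lauwers2010}.
The corresponding questions for SE and PD were taken up by \citet{dubey2014a,dubey2014b} and \citet{dubey2016}.
More recently, \citet{fatalini2026} have compared equitable SWOs with other non-constructive objects.
Our concern is how the answer depends on $Y$.

The closest work is \citet{dubey2026}, which revises several earlier conclusions.
Its Theorem 1 constructs an SWO satisfying SE, PD and Strong Pareto when $Y$ is well-ordered.
Its Theorem 2 shows that, under Monotonicity, SE is non-constructive on all other domains, and that PD is non-constructive when $Y$ contains a descending sequence of pairs with a common gap.
For SE alone, it gives a construction under a one-sided well-ordering hypothesis and an obstruction when $Y$ contains a copy of the integers.
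Thus the boundary is left undetermined for PD with efficiency, for SE alone and for PD alone.
We treat all three cases.

The first contribution is an exact criterion under efficiency, valid for every $Y$ and every set of approved transfers (Theorem \ref{T1}).
A transfer moves the poor generation across one interval and the rich generation across another.
Call a non-empty set of transfers \emph{self-covering} if each of its poor intervals is covered by finitely many of its rich intervals.
If there is no such set, we construct an SWO that also satisfies Strong Pareto.
If there is one, even a monotone SWO is non-constructive.
This contains both theorems just quoted, and it settles PD.

The second contribution concerns equity without efficiency.
An explicit SWO satisfying SE exists exactly when $Y$ contains no copy of the integers (Theorem \ref{T2}).
For PD, we give a necessary and sufficient condition on countable domains, and a parametrized version of it on all analytic, hence all Borel, domains (Theorem \ref{T3}).
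One might expect the countable condition to be correct in general.
It is not: there is a closed domain on which PD is non-constructive although each countable subdomain admits an explicit real-valued social welfare function satisfying PD (Proposition \ref{P1}).

The third contribution concerns representation.
Our orders compare a well-ordered list of real indices lexicographically.
Under Monotonicity we show that the list is as short as possible, even if AC is allowed.
Without Monotonicity, on countable domains, it is as short as possible among Borel representations (Theorem \ref{T4}).
Finally, \citet[Theorem 3]{dubey2026} show that one real index cannot satisfy SE on an uncountable domain.
We prove that no finite number of indices can, and that under AC an infinite sequence of them does (Theorem \ref{T5}).

Some of our tools are borrowed.
The passage to a non-Ramsey collection follows \citet{lauwers2010} and \citet{dubey2026}.
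The role of the anti-lexicographic order as the basic obstruction to Borel linearization is due to \citet{kanovei1998,kanovei2000}, building on \citet{harrington1988}.
Theorem \ref{T3}(b) adapts that dichotomy to transfers, with a proof in the classical style of \citet{miller2012}.
The lower bounds in Theorems \ref{T4}(a) and \ref{T5} iterate the disjoint-intervals argument of \citet{basu2003}.

Section \ref{sec2} collects the definitions.
Section \ref{sec3} deals with monotone SWOs, and Section \ref{sec4} with SWOs subject to no efficiency axiom.
Section \ref{sec5} is on representation, and Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

We work in ZF with the axiom of dependent choice (DC), and say so when AC is used.
Let $\N=\{1,2,\cdots\}$, let $Y\subseteq\R$ be non-empty, and let $X=Y^{\N}$.
For streams, $x\geq y$ means $x_n\geq y_n$ for all $n$, and $x>y$ means $x\geq y$ and $x\neq y$.
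A \emph{tail class} is a class of streams under eventual equality.

We identify $\C=\{0,1\}^{\N}$ with the power set of $\N$, and also with the ring of $2$-adic integers through $w\mapsto\sum_k w_k2^{k-1}$.
It carries the product topology and the fair-coin measure.
Juxtaposition denotes concatenation, so that
\[
1^n0z+1=0^n1z\qquad(n\geq0,\ z\in\C).
\]
Every $w\in\C$ other than $-1=111\cdots$ has the form $1^n0z$.

\subsection{Definitions}

For an ordinal $\alpha$, the space $\R^{\alpha}$ is ordered lexicographically.
A map $W=(W_\xi)_{\xi<\alpha}:X\to\R^{\alpha}$ \emph{represents} the SWO given by $x\succeq y\iff W(x)\geq_{\lex}W(y)$.
We call $\alpha$ its \emph{length}, and say that $W$ satisfies an axiom when this SWO does.
A social welfare function (SWF) is a map of length one.
The map $W$ is \emph{Borel} if $\alpha$ is countable and each $W_\xi$ is Borel on $X$.
It is \emph{explicit} if it is given by a formula in the stated data, with no arbitrary choices.

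\subsubsection{Equity and Efficiency axioms}

\begin{definition}[Efficiency]
An SWO satisfies \emph{Monotonicity} (M) if $x\geq y$ implies $x\succeq y$.
It satisfies \emph{Strong Pareto} (SP) if $x>y$ implies $x\succ y$.
\end{definition}

A \emph{transfer} is a quadruple $t=(a,b,c,d)$ of elements of $Y$ with $a<b<c<d$.
Its \emph{poor move} is $a\to b$ and its \emph{rich move} is $d\to c$; each is the \emph{partner} of the other.
Its \emph{poor interval} and \emph{rich interval} are the real intervals $[a,b]$ and $[c,d]$.
A stream $x$ is \emph{obtained from $y$ by $t$} if, for some $i$ and $j$, we have $(y_i,x_i,x_j,y_j)=(a,b,c,d)$ and $x_k=y_k$ for all $k\neq i,j$.

\begin{definition}[Equity]
Let $T$ be a set of transfers.
An SWO satisfies \emph{$T$-equity} if $x\succ y$ whenever $x$ is obtained from $y$ by a member of $T$.
SE is the case $T=\SE(Y)$, the set of all transfers.
PD is the case $T=\PD(Y)$, the set of transfers with $a+d=b+c$.
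\end{definition}

\subsection{Domain Types}

Following \citet{dubey2011}, $Y$ is \emph{of order type $\mu$} if it has a subset order-isomorphic to $\Z$.
Order types do not capture the additive content of PD, so we introduce two further notions.
Say that $u$ \emph{leads to} $v$ in $T$ if one can pass from $u$ to $v$ by a finite, possibly empty, sequence of moves of members of $T$.
Put
\begin{align*}
D_M(T)&=\{(a,b,c,d)\in T: [a,b]\text{ is covered by finitely many rich intervals of }T\},\\
D(T)&=\{(a,b,c,d)\in T: b\text{ leads to }a\text{ and }c\text{ leads to }d\text{ in }T\}.
\end{align*}

\begin{definition}
A non-empty set $R$ of transfers is \emph{self-covering} if $D_M(R)=R$, and \emph{recurrent} if $D(R)=R$.
\end{definition}

\begin{definition}[Ranks]
Let $T_0=T$ and $T_{\xi+1}=D(T_\xi)$, with intersections at limit ordinals.
Define $T^M_\xi$ in the same way from $D_M$.
The rank $r(T)$ is the least $\alpha$ with $T_\alpha=\varnothing$, and $r_M(T)$ is the least $\alpha$ with $T^M_\alpha=\varnothing$.
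If there is no such $\alpha$, the rank is $\infty$.
\end{definition}

Both operators preserve inclusion.
Hence $r_M(T)=\infty$ exactly when $T$ has a self-covering subset, and $r(T)=\infty$ exactly when it has a recurrent subset.
Such a subset may be taken countable: start from one member and keep adding the finitely many transfers that witness the condition for each member.

\subsection{Ramsey and Non-Ramsey Collections of Sets}

A collection $\Omega$ of infinite subsets of $\N$ is \emph{non-Ramsey} if every infinite $S\subseteq\N$ has an infinite subset in $\Omega$ and an infinite subset outside $\Omega$.
ZF$+$DC does not prove that such a collection exists, assuming the consistency of an inaccessible cardinal \citep{mathias1977}.
If ZF is consistent, ZF$+$DC does not prove that some set of reals lacks the Baire property \citep{shelah1984}.

\begin{definition}
A list of axioms is \emph{obstructed} on $Y$ if there is a continuous map $F:\C\to X$ such that every SWO satisfying them has $F(w+1)\succ F(w)$ for all $w\neq-1$.
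\end{definition}

\begin{lemma}\label{L1}
If an SWO satisfies axioms that are obstructed on $Y$, then there exist a non-Ramsey collection and a subset of $\C$ that is neither measurable nor has the Baire property.
Moreover, the SWO is not a Borel subset of $X\times X$.
\end{lemma}

\begin{proof}
Pull the SWO back to $\C$ along $F$.
Suppose that $w$ and $w'$ differ in finitely many places, the last of which belongs to $w'$.
Then $w'$ is reached from $w$ by adding $1$ finitely often without passing through $-1$, so $w\prec w'$.

For $S=\{s_1<s_2<\cdots\}$ put $I_k=[s_k,s_{k+1})\cap\N$, $O(S)=I_1\cup I_3\cup\cdots$ and $E(S)=I_2\cup I_4\cup\cdots$.
Let $\Omega=\{S:O(S)\prec E(S)\}$.
If $S\in\Omega$, then $S'=S\setminus\{s_1\}$ is outside $\Omega$, since
\[
E(S')=O(S)\setminus I_1\prec O(S)\prec E(S)=O(S').
\]
If $S\notin\Omega$, then $S'=S\setminus\{s_1,s_4,s_5\}$ is in $\Omega$, since
\[
O(S')=E(S)\setminus I_4\prec E(S)\preceq O(S)\prec(O(S)\setminus I_1)\cup I_4=E(S').
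\]
So $\Omega$ is non-Ramsey.

Next let $\bar w=-1-w$ be the complement of $w$.
Put $A=\{w\in\C\setminus\Z:w\prec\bar w\}$ and $\bar A=\{\bar w:w\in A\}$.
If $w\notin\Z$ and $w\preceq\bar w$, then $w-1\prec w\preceq\bar w\prec\bar w+1=\overline{w-1}$.
Therefore
\[
A-1\subseteq A,\qquad A\cap\bar A=\varnothing,\qquad \C=\Z\cup A\cup\bar A\cup(A+1).
\]
Suppose that $A$ is measurable.
By the last identity it is not null, so it has relative measure above $1/2$ in some cylinder.
Repeated subtraction of $1$ carries that cylinder onto every cylinder of the same length.
Thus $A$ has measure above $1/2$, contrary to $A\cap\bar A=\varnothing$.
Likewise, if $A$ had the Baire property, it would be comeager in a cylinder, hence comeager, which is again impossible.
Finally, $A$ would be Borel if the SWO were.
\end{proof}

\section{Monotone SWO satisfying Consequentialist Equity}\label{sec3}

The main result of this section places no restriction on the domain or on the set of transfers.

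\begin{theorem}\label{T1}
Let $Y\subseteq\R$ be non-empty and let $T$ be a set of transfers in $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ has no self-covering subset, then $\alpha=r_M(T)$ is countable, and there is an explicit Borel map $W:X\to\R^{\alpha}$ satisfying $T$-equity and M.
One further coordinate gives $T$-equity and SP.
\item If $T$ has a self-covering subset, then $T$-equity and M are obstructed on $Y$.
\end{enumerate}
\end{theorem}

\subsection{Explicit Description of the SWO}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
For real $u,v$ write $u\approx_\xi v$ if $u=v$ or if the closed interval between them is covered by finitely many rich intervals of $T^M_\xi$.
This is an equivalence relation whose classes are intervals, and it becomes finer as $\xi$ grows.
A member $(a,b,c,d)$ of $T^M_\xi$ always has $c\approx_\xi d$.
It belongs to $T^M_{\xi+1}$ exactly when $a\approx_\xi b$.

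\noindent\textbf{Length.}
The restrictions of $\approx_\xi$ to $\Q$ are constant for all sufficiently large countable $\xi$.
They determine the interiors of the non-degenerate classes.
From that stage on, the only possible change is that an endpoint leaves one of these countably many classes, and each endpoint can do so once.
Hence $\approx_\xi$ equals $\approx_{\xi+1}$ for some countable $\xi$, and then $T^M_{\xi+2}=T^M_{\xi+1}$.
This set is empty, since otherwise it would be self-covering.
So $\alpha$ is countable.

\noindent\textbf{Construction.}
Let $f_\xi(u)$ be the midpoint of the image under $\arctan$ of the $\approx_\xi$-class of $u$.
Then $f_\xi$ is bounded and non-decreasing, and $f_\xi(u)=f_\xi(v)$ if and only if $u\approx_\xi v$.
Define
\begin{equation}\label{eq:W}
W_\xi(x)=\sum_{n=1}^{\infty}2^{-n}f_\xi(x_n)\qquad(\xi<\alpha).
\end{equation}
Each $W_\xi$ is Borel and non-decreasing, so $W$ satisfies M.

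\noindent\textbf{Equity.}
Let $x$ be obtained from $y$ by $t=(a,b,c,d)\in T$.
There is a unique $\xi<\alpha$ with $t\in T^M_\xi\setminus T^M_{\xi+1}$.
For $\eta<\xi$ we have $a\approx_\eta b$ and $c\approx_\eta d$, so $W_\eta(x)=W_\eta(y)$.
At stage $\xi$ we have $f_\xi(a)<f_\xi(b)$ and $f_\xi(c)=f_\xi(d)$, so $W_\xi(x)>W_\xi(y)$.

\noindent\textbf{Strong Pareto.}
Append $W_\alpha(x)=\sum_n2^{-n}\arctan x_n$.
If $x>y$, then no coordinate of $W$ favors $y$ and the last one strictly favors $x$.
\end{proof}

\subsection{SWO implies existence of a Non-Ramsey set}

Part (b) rests on two lemmas.

\begin{lemma}\label{L2}
Let $u<v$ belong to $Y$, and let $[u,v]$ be covered by finitely many rich intervals of a set $R$ of transfers.
Then one can pass from $v$ to $u$ by finitely many rich moves of $R$ and increases within $Y$.
\end{lemma}

\begin{proof}
If the current level $v'$ lies in $(u,v]$, one of the covering intervals satisfies $c<v'\leq d$.
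Rise to $d$ and move to $c$.
The levels reached decrease strictly, so after finitely many repetitions the level is at most $u$.
Then rise to $u$.
\end{proof}

We state the second lemma with a parameter, which will be needed in Section \ref{sec4}.
A \emph{continuous transfer} in $T$ is a continuous map $t=(a,b,c,d):\C\to T$.
Its moves $a\to b$ and $d\to c$ are pairs of functions on $\C$.

\begin{definition}\label{D:par}
A non-empty countable family $\calR$ of continuous transfers is \emph{continuously recurrent} if the following holds.
For each move $p\to q$ of a member of $\calR$ and each $n\geq0$, there are functions $p_0,\cdots,p_k:\C\to Y$, with $k\geq0$, such that
\[
p_0(z)=q(1^n0z),\qquad p_k(z)=p(0^n1z)\qquad(z\in\C),
\]
and each $p_{i-1}\to p_i$ is a move of a member of $\calR$.
The family is \emph{weakly recurrent} if steps with $p_{i-1}\leq p_i$ pointwise are also allowed.
We call $(p_0,\cdots,p_k)$ a \emph{return path} of index $n$.
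\end{definition}

A countable recurrent set, viewed as a family of constant maps, is continuously recurrent.

\begin{lemma}\label{L3}
If $T$ carries a continuously recurrent family, then $T$-equity is obstructed on $Y$.
If it carries a weakly recurrent family, then $T$-equity and M are obstructed on $Y$.
\end{lemma}

\begin{proof}
We build disjoint finite sets $L_0,L_1,\cdots$ of generations and attach to each generation $g$ a move $p_g\to q_g$ of a member of $\calR$.
Suppose that $L_l$ has been built for all $l<m$.
First put two generations into $L_m$, carrying the two moves of some member of $\calR$.
Then, for each $l<m$ and $g\in L_l$, choose a return path of index $m-l-1$ for $p_g\to q_g$.
For each step of that path which is a move, put a new generation into $L_m$ and attach to it the partner of that move.

Identify $\bigcup_mL_m$ with $\N$.
For $g\in L_m$, $s\in\{0,1\}^m$ and $z\in\C$, define
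\[
F(s0z)_g=p_g(z),\qquad F(s1z)_g=q_g(z).
\]
Then $F$ is continuous.
Compare $F(1^m0z)$ with $F(0^m1z)$.
Generations in $L_l$ with $l>m$ do not change.
A generation $g\in L_m$ goes from $p_g(z)$ to $q_g(z)$.
A generation $g\in L_l$ with $l<m$ goes from $q_g(1^{m-l-1}0z)$ to $p_g(0^{m-l-1}1z)$.

Take each generation of the last kind along its chosen return path, evaluated at $z$.
Whenever it makes a move, let the member of $L_m$ created for that step make the partner move.
The two together perform a transfer in $T$.
The other steps occur only in the weakly recurrent case, and they are weak improvements by M.
Finally, the first two members of $L_m$ perform one more transfer.
This finite sequence of changes turns $F(1^m0z)$ into $F(0^m1z)$, and at least one change is a strict improvement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
View a countable self-covering set as a family of constant maps.
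A rich move is undone by an increase, and a poor move is undone by Lemma \ref{L2}.
So the family is weakly recurrent, and Lemma \ref{L3} applies.
\end{proof}

\begin{remark}
If $Y$ is well-ordered, no set of transfers is self-covering, because its least level lies in no rich interval.
If $y_1>y_2>\cdots$ belong to $Y$, the transfers $(y_{n+3},y_{n+2},y_{n+1},y_n)$ with $n$ odd form a self-covering set.
They are Pigou--Dalton transfers when $y_n-y_{n+1}$ is the same for all odd $n$.
Thus Theorems 1 and 2 of \citet{dubey2026} are special cases.
\end{remark}

\begin{example}
The following two domains are decreasing sequences with limit $0$.
Neither is well-ordered, and neither contains infinitely many disjoint pairs with a common gap.
\begin{enumerate}[label=(\roman*)]
\item Let $Y=\{1/n:n\in\N\}$.
For $n\geq2$ and $N=n(n+1)$, the quadruple
\[
\Bigl(\frac1{N(N-1)},\ \frac1{N-1},\ \frac1{n+1},\ \frac1n\Bigr)
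\]
is in $\PD(Y)$.
Every poor interval is a finite union of the rich intervals of these transfers.
So PD and M are obstructed.
\item Let $Y=\{j10^{-m}:1\leq j\leq4,\ m\in\N\}$.
Take $(a,b,c,d)\in\PD(Y)$, and let $s=10^{-m}$ with $d\in\{s,2s,3s,4s\}$.
Then $b>d-c\geq0.6s$, so $b$, $c$ and $a=b+c-d$ are multiples of $s$.
Thus the transfer is $(s,2s,3s,4s)$.
No poor interval meets a rich interval, so $r_M(\PD(Y))=1$.
There is an explicit SWF satisfying PD and M, and an explicit SWO satisfying PD and SP.
\end{enumerate}
\end{example}

\section{SWO satisfying Equity alone: Construction}\label{sec4}

\subsection{Strong Equity}

The negative half of the next theorem was shown, in its non-Ramsey form, by \citet[Proposition 4]{dubey2026}.
The positive half shows that their obstruction is the only one.

\begin{theorem}\label{T2}
Let $Y\subseteq\R$ be non-empty.
If $Y$ is not of order type $\mu$, then $Y$ is countable and there is an explicit Borel map of length $r(\SE(Y))$ satisfying SE.
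If $Y$ is of order type $\mu$, then SE is obstructed on $Y$.
\end{theorem}

\begin{proof}
If $(z_k)_{k\in\Z}$ is strictly increasing in $Y$, the transfers $(z_k,z_{k+1},z_{k+2},z_{k+3})$ form a recurrent set, and Lemma \ref{L3} applies.

Suppose that $Y$ is not of order type $\mu$.
Let $Z_0=Y$.
Let $Z_{\xi+1}$ consist of the points of $Z_\xi$ having at least two points of $Z_\xi$ on each side, and take intersections at limits.
A non-empty set at which this process stopped would have no least and no greatest element, so it would contain a copy of $\Z$.
Hence the process exhausts $Y$.
The points removed from the bottom form a well-ordered set of reals, and those removed from the top form a reverse well-ordered one.
So $Y$ is countable, and so is the least $\alpha$ with $|Z_\alpha|\leq3$.

For $\xi<\alpha$ define $W_\xi$ by \eqref{eq:W}, now with
\[
f_\xi(u)=\min\bigl\{2,\ |Z_\xi\cap(-\infty,u)|,\ |Z_\xi\cap(u,\infty)|\bigr\}.
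\]
Given a transfer $(a,b,c,d)$, let $\xi<\alpha$ be the last stage at which all four levels lie in $Z_\xi$.
For $\eta<\xi$, the function $f_\eta$ equals $2$ at all four levels.
Both $a$ and $b$ have at least two points of $Z_\xi$ above them.
Hence $f_\xi(a)\leq f_\xi(b)$, strictly if $a\notin Z_{\xi+1}$.
Symmetrically, $f_\xi(d)\leq f_\xi(c)$, strictly if $d\notin Z_{\xi+1}$.
If $a$ and $d$ both belonged to $Z_{\xi+1}$, so would $b$ and $c$.
Thus one inequality is strict, and $W$ satisfies SE.

It remains to identify $\alpha$.
If $b$ leads to $a$ in $\SE(Z_\xi)$, some rich move ends at or below $a$, so $a$ has two points of $Z_\xi$ below it.
Conversely, if it has two such points, $b\to a$ is itself a rich move.
The same reasoning applies to $c$ and $d$.
Hence $D(\SE(Z_\xi))=\SE(Z_{\xi+1})$, and $\alpha=r(\SE(Y))$.
\end{proof}

For instance, $Y=\{\pm1/n:n\in\N\}$ is covered by neither Proposition 3 nor Proposition 4 of \citet{dubey2026}.
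It admits an explicit SWO satisfying SE, of length $\omega$.

\subsection{The Pigou--Dalton transfer principle}

Recall that a subset of a Polish space is \emph{analytic} if it is empty or a continuous image of $\N^{\N}$.
Borel sets are analytic, and $\PD(Y)$ is analytic whenever $Y$ is.
The next theorem therefore applies to $T=\PD(Y)$ on every Borel domain.

\begin{theorem}\label{T3}
Let $T$ be a set of transfers in $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y$ be countable.
If $T$ has no recurrent subset, there is a Borel map of length $r(T)$ satisfying $T$-equity, explicit in an enumeration of $Y$.
Otherwise $T$-equity is obstructed on $Y$.
\item Let $Y$ and $T$ be analytic.
If $T$ carries no continuously recurrent family, there is a Borel map satisfying $T$-equity.
Otherwise $T$-equity is obstructed on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both negative statements follow from Lemma \ref{L3}.

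\noindent\textbf{Part (a).}
Since $T$ is countable, so is $r(T)$.
Enumerate $Y$ as $u_1,u_2,\cdots$, and define $W_\xi$ by \eqref{eq:W} with
\[
f_\xi(v)=\sum\{2^{-k}:u_k\text{ leads to }v\text{ in }T_\xi\}.
\]
A move $u\to v$ of $T_\xi$ has $f_\xi(u)\leq f_\xi(v)$, with equality exactly when $v$ leads to $u$ in $T_\xi$.
So a transfer in $T_\xi\setminus T_{\xi+1}$ leaves $W_\eta$ unchanged for $\eta<\xi$ and strictly raises $W_\xi$.

\noindent\textbf{Part (b).}
We may assume $T\neq\varnothing$.
A \emph{step} is a tuple $(y,x,i,j)$ such that $x$ is obtained from $y\in X$ by a member of $T$, with poor generation $i$ and rich generation $j$.
For fixed $i\neq j$ the steps form a non-empty analytic set.
Hence there is a continuous map from $\N^{\N}$ onto the set of all steps under which $(i,j)$ depends only on the first entry.
We call the elements of $\N^{\N}$ \emph{codes}.
A \emph{chain} is a non-empty finite sequence of codes in which each step ends at the stream where the next begins.

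Call a Borel map $W$ on $\R^{\N}$ \emph{admissible} if $W(y)\leq_{\lex}W(x)$ for every step.
The concatenation of a sequence of admissible maps is admissible.
A chain is \emph{$W$-level} if $W$ takes the same value at all its streams.

A \emph{pattern} of depth $n\geq1$ is a non-empty finite sequence of elements of $\N^n$.
A chain \emph{realizes} it if the two have the same length and each code extends the corresponding entry.
A pattern is \emph{dead} if, for some admissible $W$, no $W$-level chain realizes it.
Otherwise it is \emph{alive}.
There are countably many patterns.
Concatenating one witness for each dead pattern gives an admissible $W^*$ such that no $W^*$-level chain realizes a dead pattern.
If every pattern is dead, $W^*$ increases strictly along every step and so satisfies $T$-equity.
We assume that some pattern is alive and produce a continuously recurrent family.

Let $P$ have depth $n$ and length $k$.
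A \emph{double} of $P$ is a pattern of depth $n+1$ and length at least $2k$ whose first $k$ entries, and also whose last $k$ entries, extend those of $P$.
We call these two blocks copy $0$ and copy $1$ of $P$.

\emph{Every alive pattern $P$ has an alive double.}
Let $A$ and $B$ be the sets of first and of last streams of the $W^*$-level chains realizing $P$.
For $V\subseteq\R^{\N}$, let $V^{\uparrow}$ consist of $V$ and the streams reached from $V$ by $W^*$-level chains.
Let $V^{\downarrow}$ consist of $V$ and the streams from which $V$ is so reached.
The sets $A$ and $B$ are analytic, and both operations preserve analyticity.

Suppose that $B^{\uparrow}\cap A^{\downarrow}=\varnothing$.
Lusin's separation theorem states that disjoint analytic sets can be separated by a Borel set \citep[14.7]{kechris1995}.
A set disjoint from $A^{\downarrow}$ remains so after applying $\uparrow$.
We can therefore choose Borel sets $U_0\supseteq B^{\uparrow}$ and $U_{l+1}\supseteq U_l^{\uparrow}$, all disjoint from $A^{\downarrow}$.
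Their union $U$ satisfies $U^{\uparrow}=U$, so appending the indicator of $U$ to $W^*$ gives an admissible map.
Every $W^*$-level chain realizing $P$ starts outside $U$ and ends inside $U$.
Thus $P$ is dead, a contradiction.

Consequently some $W^*$-level chain realizes $P$, continues through zero or more steps to a stream in $A$, and realizes $P$ again.
Truncating its codes at depth $n+1$ gives a double of $P$, which is alive by the choice of $W^*$.

Now choose alive patterns $P_0,P_1,\cdots$, each a double of the preceding one.
Given a position $k$ of $P_m$ and $z\in\C$, follow this position into copy $z_1$ of $P_m$ in $P_{m+1}$, then into copy $z_2$ of $P_{m+1}$ in $P_{m+2}$, and so on.
The entries met extend one another and determine a code $\gamma_{m,k}(z)$, continuous in $z$.
Every alive pattern is realized, so for fixed $m$ and $z$ the sequence $(\gamma_{m,k}(z))_k$ is a limit of chains.
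By continuity it is a chain.
Let $t_{m,k}(z)$ be the transfer performed by the step coded by $\gamma_{m,k}(z)$.
Then $t_{m,k}$ is a continuous transfer, and the two generations performing it do not depend on $z$.

We claim that $\{t_{m,k}\}$ is continuously recurrent.
Let generation $i$ perform the move $p\to q$ of $t_{m,k}$, let $n\geq0$, and put $m'=m+n+1$.
There are positions $k',k''$ of $P_{m'}$, independent of $z$, with
\[
\gamma_{m,k}(1^n0z)=\gamma_{m',k'}(z),\qquad\gamma_{m,k}(0^n1z)=\gamma_{m',k''}(z).
\]
They lie in copy $0$ and copy $1$ of $P_{m'-1}$ respectively, so $k'<k''$.
In the chain $(\gamma_{m',l}(z))_l$, generation $i$ is at $q(1^n0z)$ after step $k'$ and at $p(0^n1z)$ before step $k''$.
Its moves in between form the required return path.
\end{proof}

\subsection{Countable subdomains do not decide the question}

By Theorems \ref{T1} and \ref{T2}, an obstruction under M, or for SE, can always be found in a countable subdomain.
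PD alone behaves differently.

\begin{proposition}\label{P1}
There is a closed set $Y\subseteq\R$ on which PD is obstructed, although $D(\PD(Y))=\varnothing$.
In particular, $\PD(Y)$ has no recurrent subset, and each countable subdomain admits an SWF satisfying PD that is explicit in an enumeration of it.
\end{proposition}

\begin{proof}
There is a Cantor set of reals that is algebraically independent over $\Q$ \citep{mycielski1964}.
After a rational affine change, we may take it inside $(0,1/4)$.
It contains infinitely many disjoint Cantor sets.
So there are continuous injections $h_k:\C\to(0,1/4)$, $k\in\Z$, with disjoint ranges, such that $1$ and all the numbers $h_k(w)$ are linearly independent over $\Q$.
Put
\[
A_k(w)=2k+h_k(w)-h_{k-1}(w),\qquad B_k(w)=2k+1+h_k(w+1)-h_{k-1}(w),
\]
and let $Y$ be the set of all these numbers.
It is a locally finite union of compact sets, so it is closed.
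Consider
\[
t_k(w)=\bigl(A_k(w),\ B_k(w),\ A_{k+1}(w+1),\ B_{k+1}(w)\bigr).
\]
The entries are within $1/4$ of $2k$, $2k+1$, $2k+2$ and $2k+3$.
The outer pair and the inner pair both sum to $4k+3+h_{k+1}(w+1)-h_{k-1}(w)$.
Hence $t_k(w)\in\PD(Y)$.

\noindent\textbf{There are no other transfers.}
Form a graph on $\Z\times\C$ by joining $(k-1,w)$ to $(k,w)$ and to $(k,w+1)$.
Label these edges $A_k(w)$ and $B_k(w)$.
By independence, distinct edges have distinct labels.
The translations by $(1,0)$ and $(1,1)$ generate a free action of $\Z^2$, so each component is a square grid.

Suppose that $a+d=b+c$ for four distinct labels.
Each $h_k(w)$ occurring in this equation must cancel, so each endpoint of one of the four edges lies on at least two of them.
The edges therefore form a unit square.
Its vertices are $(k-1,w)$, $(k,w)$, $(k,w+1)$ and $(k+1,w+1)$ for some $k$ and $w$, and its labels are the entries of $t_k(w)$.

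It follows that the moves of $\PD(Y)$ are exactly
\begin{equation}\label{eq:line}
A_k(w)\to B_k(w)\quad\text{and}\quad B_k(w)\to A_k(w+1).
\end{equation}
They form no directed cycle, so $D(\PD(Y))=\varnothing$.
Theorem \ref{T3}(a) then gives the statement on countable subdomains.

\noindent\textbf{The obstruction.}
Let $\calR$ consist of the maps $t_k\circ\theta$, where $\theta(z)=2^mz+j$ with $m\geq0$ and $j,k\in\Z$.
For $n\geq0$, the map $\theta'(z)=\theta(1^n0z)$ has the same form, and $\theta(0^n1z)=\theta'(z)+2^m$.
A return path must thus lead from $B_k(\theta')$ to $A_k(\theta'+2^m)$ for a poor move, and from $A_{k+1}(\theta'+1)$ to $B_{k+1}(\theta'+2^m)$ for a rich move.
Both are obtained by following \eqref{eq:line}, and every step is a move of a member of $\calR$.
So $\calR$ is continuously recurrent, and Lemma \ref{L3} applies.
\end{proof}

\section{SWO satisfying Equity: Representation}\label{sec5}

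\subsection{The least length of a representation}

We now show that the preceding explicit constructions cannot be shortened.
Part (a) assumes no regularity of $W$, and so remains true under AC.

\begin{theorem}\label{T4}
Let $T$ be a set of transfers in $Y$, and let $\alpha$ be a countable ordinal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some map $W:X\to\R^{\alpha}$ satisfies $T$-equity and M if and only if $r_M(T)\leq\alpha$.
\item If $Y$ is countable, some Borel map $W:X\to\R^{\alpha}$ satisfies $T$-equity if and only if $r(T)\leq\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{T1}(a) and \ref{T3}(a), after padding with zeros.

\noindent\textbf{Necessity in (a).}
Suppose that $W$ satisfies the axioms and $T^M_\alpha\neq\varnothing$.
By repeatedly adding witnesses, choose a countable $S\subseteq T$ meeting $T^M_\alpha$ with the following property.
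For $\xi<\alpha$, each poor interval of $S\cap T^M_{\xi+1}$ is covered by finitely many rich intervals of $S\cap T^M_\xi$.
For $\xi\leq\alpha$, let $\calI_\xi$ be the set of poor and rich intervals of $S\cap T^M_\xi$.

Assign to each generation $n$ an interval $I_n\in\calI_0$, using each interval infinitely often.
For $A\subseteq\N$, let $x^A_n$ be the upper endpoint of $I_n$ if $n\in A$, and the lower endpoint otherwise.
Call a set of generations \emph{$\xi$-large} if each member of $\calI_\xi$ is assigned to infinitely many of them.
We first observe:
\begin{quote}
$(*)$ If $A\setminus B$ is finite, $I_n\in\calI_{\xi+1}$ for all $n\in A\setminus B$, and $B\setminus A$ is $\xi$-large, then $x^A\preceq x^B$.
\end{quote}
Indeed, by Lemma \ref{L2}, each $n\in A\setminus B$ can be taken from the top of $I_n$ to its bottom by increases and rich moves of $S\cap T^M_\xi$.
Let a fresh generation of $B\setminus A$, assigned the matching poor interval, make each partner move.
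Then raise the rest of $B\setminus A$, using M.

Call a pair $A\subseteq B$ \emph{$\xi$-good} if $B\setminus A$ is $\xi$-large and $W_\eta(x^A)=W_\eta(x^B)$ for all $\eta<\xi$.
By M, these coordinates of $W$ are then constant on $\{x^{G}:A\subseteq G\subseteq B\}$.
We prove the following by induction on $\xi\leq\alpha$.

\emph{Let $\eta\leq\xi$, let $(A,B)$ be $\eta$-good, and let $H\subseteq B\setminus A$ be finite with $I_n\in\calI_\xi$ for $n\in H$.
Then there is a $\xi$-good pair $(A',B')$ with $A\subseteq A'\subseteq B'\subseteq B$ and $H\subseteq B'\setminus A'$.}

The case $\eta=\xi$ is trivial.
Otherwise fix a sequence $J_1,J_2,\cdots$ listing each member of $\calI_\xi$ infinitely often.

Let $\xi=\zeta+1$.
By induction we may assume that $(A,B)$ is $\zeta$-good.
For each $I\in\calI_\zeta$, label the generations $n\in B\setminus(A\cup H)$ with $I_n=I$ bijectively by rationals $\ell(n)$.
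For $u\in\R$, choose distinct labelled generations $n_1,n_2,\cdots$ with $I_{n_k}=J_k$ and $u<\ell(n_k)<u+1/k$, taking the least available one each time.
Put
\[
A_u=A\cup\{n:\ell(n)<u\},\qquad B_u=A_u\cup H\cup\{n_1,n_2,\cdots\}.
\]
For $u<v$, the set $B_u\setminus A_v$ is finite and its intervals lie in $\calI_\xi$, while $A_v\setminus B_u$ is $\zeta$-large.
The coordinates of $W$ before $\zeta$ are constant on all the streams concerned.
Hence M and $(*)$ give
\[
W_\zeta(x^{A_u})\leq W_\zeta(x^{B_u})\leq W_\zeta(x^{A_v})\qquad(u<v).
\]
The real line has no uncountable family of disjoint non-empty open intervals.
So the first inequality is an equality for some $u$, and $(A_u,B_u)$ is as required.

Let $\xi$ be a limit, and choose $\eta<\eta_1<\eta_2<\cdots$ with supremum $\xi$.
At stage $k$, add to $H$ a new generation of the current difference whose interval is $J_k$.
Then use the induction hypothesis to pass to an $\eta_k$-good pair $(A_k,B_k)$ that retains the enlarged $H$.
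The pair $(\bigcup_kA_k,\bigcap_kB_k)$ is $\xi$-good, since it lies within every $(A_k,B_k)$ and its difference contains all the retained generations.
This completes the induction.

The pair $(\varnothing,\N)$ is $0$-good, so there is an $\alpha$-good pair $(A,B)$.
Take $t=(a,b,c,d)\in S\cap T^M_\alpha$ and $i,j\in B\setminus A$ with $I_i=[a,b]$ and $I_j=[c,d]$.
Then $x^{A\cup\{i\}}$ is obtained from $x^{A\cup\{j\}}$ by $t$, but $W$ takes the same value at both.
This contradicts $T$-equity.

\noindent\textbf{Necessity in (b).}
Give $Y$ the discrete topology, which leaves the Borel subsets of $X$ unchanged.
A Borel function on a Polish space has a continuous restriction to some comeager set \citep[8.38]{kechris1995}.
Choose one comeager set that works for all $W_\xi$.
The homeomorphisms that interchange two levels in one coordinate generate a countable group whose orbits are the tail classes.
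So this comeager set contains a whole tail class $E$.

We show by induction on $\xi<\alpha$ that, within $E$, a single move of $T_\xi$ made by a single generation cannot lower $W_\xi$.
Assume this for all $\eta<\xi$.
Each move of $T_\xi$ lies on a directed cycle of moves of $T_\eta$, so it leaves $W_\eta$ unchanged on $E$.
By $T$-equity, a transfer in $T_\xi$ therefore cannot lower $W_\xi$ on $E$.

Let $x\in E$ arise from $y\in E$ by a move of $T_\xi$ at generation $i$, and let $p\to q$ be its partner.
For $j\neq i$, obtain $y^{(j)}$ from $y$ by setting coordinate $j$ to $p$, and $x^{(j)}$ from $x$ by setting it to $q$.
Then $W_\xi(y^{(j)})\leq W_\xi(x^{(j)})$.
As $j\to\infty$, these streams converge in $E$ to $y$ and $x$.
Hence $W_\xi(y)\leq W_\xi(x)$, as claimed.

By the same cycle argument, a transfer in $T_\alpha$ would leave every $W_\xi$ unchanged on $E$.
So $T_\alpha=\varnothing$.
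\end{proof}

\begin{remark}
Taking $\alpha=1$ in (a), an SWF satisfying PD and M exists if and only if no poor interval of $\PD(Y)$ is covered by finitely many of its rich intervals.
When one exists, \eqref{eq:W} gives one explicitly.
\end{remark}

\begin{remark}
Let $Y$ have $n\geq4$ elements.
On $\SE(Y)$, each application of $D_M$ discards the two lowest levels, and each application of $D$ discards the two lowest and the two highest.
Hence
\[
r_M(\SE(Y))=\lfloor n/2\rfloor-1,\qquad r(\SE(Y))=\lfloor n/4\rfloor.
\]
These equal one for $n\leq5$ and $n\leq7$ respectively.
They extend to all lengths the five-element bound of \citet{dubey2014a} and the seven-element bound of \citet{dubey2026}.
\end{remark}

\subsection{Representation using the Axiom of Choice}

Without M, choice can shorten a representation.
It yields an SWF satisfying PD on $[0,1]$ \citep{sakamoto2012}, and an SWF satisfying SE precisely on countable domains \citep[Theorem 3]{dubey2026}.
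We determine the least length for SE on all remaining domains.

\begin{theorem}\label{T5}
Assume AC, and let $Y\subseteq\R$ be uncountable.
Then some map $W:X\to\R^{\omega}$ satisfies SE, but no map $W:X\to\R^k$ with $k$ finite does.
\end{theorem}

\begin{proof}
\textbf{Length $\omega$ suffices.}
Choose a representative of each tail class, and let $x^*$ be the representative for $x$.
Put
\[
m_x(u)=\sum_n\bigl(\mathbf 1[x_n=u]-\mathbf 1[x^*_n=u]\bigr),
\]
a sum with finitely many non-zero terms.
Let $u_1<\cdots<u_l$ be the points where $m_x$ is non-zero, with values $m_1,\cdots,m_l$.
Define
\[
W(x)=\bigl(-\operatorname{sgn}(m_1)e^{-u_1},\,-m_1,\,\cdots,\,-\operatorname{sgn}(m_l)e^{-u_l},\,-m_l,\,0,\,0,\cdots\bigr).
\]
Let $x$ be obtained from $y$ by $(a,b,c,d)$.
Then $m_x=m_y$ below $a$ and $m_x(a)=m_y(a)-1$, so the entries coming from points below $a$ agree.
If $m_y(a)=1$, the next entry of $W(y)$ is $-e^{-a}$, and that of $W(x)$ is smaller in absolute value.
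If $m_y(a)=0$, the next entry of $W(x)$ is $e^{-a}$, and that of $W(y)$ is smaller in absolute value.
Otherwise the next entries agree, and the following one is larger for $x$.
In each case $W(x)>_{\lex}W(y)$.

\noindent\textbf{No finite length suffices.}
Suppose that $W=(W_1,\cdots,W_k)$ satisfies SE.
Using disjoint neighborhoods of condensation points of $Y$, choose uncountable sets $U_l,V_l\subseteq Y$ and points of $Y$ arranged as
\[
U_1<\cdots<U_k<a<b<c<d<e_k<V_k<\cdots<e_1<V_1.
\]
Start with two central generations.
For $l=k,k-1,\cdots,1$, call the generations introduced so far \emph{inner to $l$}, and add two new sets $P_l,Q_l$, each with as many members as there are inner generations.
Consider the streams in which the central pair is $(a,d)$ or $(b,c)$, each $P_l$ has a common level $u_l\in U_l$, each $Q_l$ has a common level $v_l\in V_l$, and all other generations have a fixed level.

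Let two such streams $y,y'$ have the same $(u_j,v_j)$ for $j<l$, and suppose $u_l<u_l'$ and $v_l>v_l'$.
Then $y\prec y'$.
To see this, raise each generation inner to $l$ to the level $e_l$, while one member of $Q_l$ falls from $v_l$ to $v_l'$.
Then lower it to its level in $y'$, while one member of $P_l$ rises from $u_l$ to $u_l'$.
Each change is a transfer, and each member of $P_l\cup Q_l$ is used exactly once.

Suppose that $(u_j,v_j)$ has been fixed for $j<l$ so that $W_1,\cdots,W_{l-1}$ are constant on the remaining streams.
Let $J(u,v)$ be the set of values of $W_l$ on those with $(u_l,v_l)=(u,v)$.
Then $\sup J(u,v)\leq\inf J(u',v')$ whenever $u<u'$ and $v>v'$.
We claim that some $J(u,v)$ is a singleton.
If not, $U_l\times V_l$ is the union over $q\in\Q$ of the sets
\[
S_q=\{(u,v):\inf J(u,v)<q<\sup J(u,v)\}.
\]
If $(u,v),(u',v')\in S_q$ and $u<u'$, then $v\leq v'$.
So the sections of $S_q$ with at least two points span disjoint open intervals, and only countably many $u$ have such a section.
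Choose $u\in U_l$ that has no such section for any $q$.
Then $V_l$ is countable, a contradiction.

We can thus fix $(u_l,v_l)$ so that $W_l$ is constant as well.
After $k$ rounds, $W$ takes the same value at two streams that differ by the transfer $(a,b,c,d)$.
This contradicts SE.
\end{proof}

\section{Conclusions}\label{sec6}

For SE, with or without M or SP, and for PD with M or SP, every domain falls on one side of an exact boundary.
Either there is an explicit lexicographic SWO, or every SWO satisfying the axioms produces a non-Ramsey collection.
For PD alone, the corresponding alternative holds with Borel SWOs on all analytic domains.
We have not treated PD alone on non-analytic domains, and for that axiom we have determined the least length of a Borel representation only on countable domains.

The results also bear on the correspondence between representation and construction.
\citet{dubey2026} show that it fails when representation means a single real index.
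By Theorems \ref{T1} and \ref{T4}, it holds under Monotonicity once countably many indices are allowed.
A monotone $T$-equitable order with a lexicographic representation of countable length exists, even with the help of AC, exactly when one can be constructed, and the least length is the same in both cases.

\end{document}
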